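# Which Vassiliev invariants vanish on n-hyperbolic knots?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Kalfagianni and Lin asserts that all Vassiliev invariants of order up to about $\log_2 n$ vanish on $n$-hyperbolic knots. We show that this is false: for every $n$, some $n$-hyperbolic knot of genus one has a nonzero invariant of order three. We then prove the optimal replacement over $\mathbb Q$, by determining exactly which rational Vassiliev invariants vanish on all $n$-hyperbolic knots. The vanishing range is linear in the loop degree, is sharp, and does not require a regular Seifert surface. In particular, an invariant of order at most $n(n+10)/8$ that vanishes on $m$-hyperbolic knots for some $m$ already vanishes on $n$-hyperbolic knots.

## 1. Introduction

Write $\pi^{(1)}=\pi$ and $\pi^{(m+1)}=[\pi^{(m)},\pi]$. Throughout, $n\ge1$.

Let $S\subset S^3$ be a Seifert surface in standard disc–band form. It consists of a disc $D$ and $g$ *handles*, each a pair of bands whose four feet are consecutive and alternate on $\partial D$. Number the handles in any order. Let $\gamma_i,\beta_i$ be the core circles of the $i$-th handle, and let $S_i$ be the union of $D$ with the handles $i,\dots,g$.

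Call $S$, and the knot $\partial S$, **weakly $n$-hyperbolic** if for each $i$ one of the push-offs $\gamma_i^\pm$ lies in $\pi_1(S^3\setminus S_i)^{(n+1)}$. Call them **$n$-hyperbolic** if, in addition, the spine formed by the cores is *regular*, that is, isotopic to a planar bouquet of circles. This is [KL1, Definition 3.1], with the cores as basis and the band meridians as dual generators, as in the proofs there. In genus one the dual generators play no role.

### Previous results

The main theorem of Kalfagianni and Lin ([KL1, Theorem 3.2], published as [KL2, Theorem 1.1]) is the following statement, for invariants normalized to vanish on the unknot.

> **(KL)** All Vassiliev invariants of order at most $l(n)$ vanish on $n$-hyperbolic knots, where $l(n)>\log_2\frac{n-5}{144}$.

They suggest that a linear bound should hold if the push-offs lie in $\pi_1(S^3\setminus S)^{(n+1)}$ [KL1, Remark 3.3\*]. They also observe that $n$-hyperbolic knots have trivial Alexander polynomial. I know of no later improvement or correction of (KL). ([KL2] cites two earlier papers of Plachta on these knots, which I have not seen.)

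Linear bounds are known under different, geometric hypotheses. Conant [C] proved that a knot bounding an embedded grope of class $n$ has vanishing invariants through order $\lceil n/2\rceil$; see also [CT, H]. The two-loop part of the Kontsevich integral was related to Seifert surfaces by Garoufalidis–Teichner [GT] and Ohtsuki [O].

### New results

Write the Jones polynomial as $V_K(e^h)=1-3v_2(K)h^2-6v_3(K)h^3+\cdots$.

**Theorem A.** *For every $j\ge1$ there is a genus one Seifert surface $S$, with regular spine $\gamma\vee\beta$, such that*
$$\gamma^+\in\pi_1(S^3\setminus S)^{(2j+3)}\qquad\text{and}\qquad v_3(\partial S)=\pm2^j .$$

Thus (KL) is false for every $n\ge581$, and the suggested linear bound is false too. The best possible value of $l(n)$ is $2$ for all $n$. A correct theorem must therefore say *which* invariants vanish.

Let $\mathcal P_{\ell,u}$ be the rational vector space of connected open Jacobi diagrams with first Betti number (*loop degree*) $\ell\ge1$ and $u\ge1$ legs, modulo AS and IHX. Such diagrams have degree $\ell+u-1$. Put $\mathcal P_\ell=\bigoplus_u\mathcal P_{\ell,u}$. All diagram spaces are completed by degree.

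Let $Z(K)$ be the Kontsevich integral of the zero-framed long knot $K$, and let $\chi$ be the symmetrization isomorphism. Set
$$z(K)=\chi^{-1}\log Z(K)=\sum_{\ell\ge1}z_\ell(K),\qquad z_\ell(K)\in\mathcal P_\ell .$$
The invariant $z$ is additive under connected sum. Every rational Vassiliev invariant of order at most $d$ is a polynomial in the truncation $z_{\le d}$ at degree $d$ [BN].

A cycle in a diagram is **bare** if none of its vertices is adjacent to a leg. Let $\mathcal N$ be the span of the connected diagrams having a bare cycle, and put
$$W_n=\mathcal N+\bigoplus_{2\ell\ge n+2}\mathcal P_\ell .$$

**Theorem B.**

1. *If $K$ is weakly $n$-hyperbolic, then $z_\ell(K)\in\mathcal N$ for all $\ell\le (n+1)/2$. That is, $z(K)\in W_n$.*
2. *For every $d$, the vectors $z_{\le d}(K)$ of $n$-hyperbolic knots span $(W_n)_{\le d}$.*

*Consequently, a rational Vassiliev invariant vanishes on all $n$-hyperbolic knots if and only if, as a polynomial in $z$, it vanishes on $W_n$.*

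**Theorem C.**

1. *Let $v$ be a rational Vassiliev invariant that vanishes on all $m$-hyperbolic knots for some $m$. If $v$ has order at most $n(n+10)/8$, then it vanishes on all weakly $n$-hyperbolic knots.*
2. *Let $\ell\ge2$, and let $u\ge2^{\ell+1}-2$ be even. Some additive invariant of order $\ell+u-1$ vanishes on all weakly $(2\ell-1)$-hyperbolic knots, but not on all $(2\ell-2)$-hyperbolic knots.*

Part 1 replaces the logarithmic range of (KL) by a quadratic one, for every rational invariant for which a statement like (KL) can hold. Part 2 shows that Theorem B(1) is nontrivial and sharp in every loop degree $\ell\ge2$. The invariants in part 2 are not determined by the Alexander polynomial.

The knots in Theorem A depend on $j$. I do not decide whether a single knot that is $n$-hyperbolic for all $n$ must have trivial Vassiliev invariants. That assertion was deduced from (KL) in [KL1, KL2], and now needs a different proof. Theorem B gives $z(K)\in\mathcal N$ for such a knot.

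The proof of Theorem A (§3) does not use the Kontsevich integral and is independent of §§4–6.

## 2. Bands and string links

String links are framed and lie in $D^2\times I$. The *closing arc* of a strand runs from its top endpoint to the front of the cylinder, down the front, and back to its bottom endpoint. The longitude is the framing push-off, closed up by this arc. Write $\iota L$ for the top-to-bottom reflection of $L$.

Let $\pi_L$ be the fundamental group of the exterior of $L$, and let $F$ be the free group on the bottom meridians. By Stallings' theorem, $F/F^{(m)}\cong\pi_L/\pi_L^{(m)}$ for all $m$. Write $L\sim_nL'$ if the longitudes agree in $F/F^{(n+1)}$. Equivalently, the framings and the Milnor invariants of length at most $n+1$ agree. We use three standard facts [HL, M].

* **(M1)** The relation $\sim_n$ respects stacking and deletion of strands. Its classes form a group, in which $\iota L$ is inverse to $L$.
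* **(M2)** Comparing top and bottom meridians gives an automorphism $\rho_m(L)$ of $F/F^{(m+1)}$. It is trivial on $H_1$, and $\rho_m(\iota L)=\rho_m(L)^{-1}$. For zero-framed $L$, it is the identity exactly when all longitudes lie in $\pi_L^{(m)}$.
* **(M3)** The first nonvanishing Milnor invariants are invariant under cyclic permutation of their indices.

Let $S$ be in disc–band form, and choose signs $\epsilon_1,\dots,\epsilon_g$. The complement of a thickening $D\times[-1,1]$ is a ball, in which the bands form $2g$ framed arcs. Join the feet of $\gamma_i$ by a chord in $D\times\{\epsilon_i\}$, and those of $\beta_i$ by a chord in $D\times\{-\epsilon_i\}$. These $2g$ chords are disjoint. We can therefore identify the ball with $D^2\times I$ so that they become the closing arcs, in the order $\gamma_1,\beta_1,\dots,\gamma_g,\beta_g$.

The bands now form a string link $L$. We have $\pi_1(S^3\setminus S)=\pi_L$, and $\gamma_i^{\epsilon_i}$ is conjugate to the longitude of the strand $\gamma_i$. Deleting handles corresponds to deleting strands.

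Call the positions of the feet, the signs and the identification a **pattern**. For a fixed pattern, every $2g$-strand string link $L$ gives a surface $S(L)$ and a knot $K(L)=\partial S(L)$. The trivial string link gives the unknot.

Call $L$ **rational** if some homeomorphism of the ball, not necessarily fixing the boundary, carries it to the trivial string link. Coning off the boundary shows that $S(L)$ then has a regular spine.

**Lemma 2.1.** *Suppose that the first longitude of $L$ lies in $\pi_L^{(n+1)}$. Let $L'$ be obtained by replacing the first strand by a zero-framed strand parallel to its closing arc. Then $L\sim_nL'$. Moreover, $K(L')$ is the boundary of $S(L)$ with its first handle deleted.*

*Proof.* Put $U=L\cdot\iota L'$. Its first longitude lies in $\pi_U^{(n+1)}$, and deleting its first strand gives a string link $\sim_n1$. Suppose $U\not\sim_n1$, and take a nonzero Milnor invariant of least length, counting framings as invariants of length two. It has length at most $n+1$ and must involve the index $1$. By (M3) it is a Magnus coefficient of degree at most $n$ of the first longitude. This is a contradiction, so $L\sim_nL'$.

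In $S(L')$, the curve $\gamma_1$ bounds an embedded disc on one side of the surface, between its band and its chord. Compress along this disc. The effect is to delete the band of $\gamma_1$ and cut $D$ along the chord. The piece cut off carries exactly one foot, which belongs to $\beta_1$. That piece and the band of $\beta_1$ can be retracted by an isotopy. ∎

## 3. Proof of Theorem A

### The knots

Draw a zero-framed two-strand string link $L$ in a rectangle, and add one crossing $\sigma$ on top. Let $D$ be the complement of the rectangle in the projection sphere. Thicken the two strands of $\sigma L$ to bands of self-linking zero, attached to $D$. Their feet alternate, so this is a genus one surface $S(L)$.

Let $\gamma$ be the core that passes over at $\sigma$. Its push-off $\gamma^+$ towards the viewer closes up in front of the diagram, so it is a longitude of $L$.

Place the trivial string link in the projection plane, and let $r$ be reflection in that plane. Consider two circles on $\partial(D^2\times I)$: the boundary of the vertical disc separating the strands, and the equator. Let $A$ and $B$ be Dehn twists along these circles, respectively. Choose the direction of $B$ so that it adds $\sigma^2$ to a string link.

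Let $G$ be the free group on $A,B$. For $w\in G$, extend the corresponding homeomorphism over the ball. Let $L_w$ be the image of the trivial string link, with zero framing, and put $K_w=\partial S(L_w)$. Each $L_w$ is rational, so each $S(L_w)$ has a regular spine.

Let $w\mapsto\bar w$ be the automorphism of $G$ that inverts both generators. We have
$$L_{wA}=L_w,\qquad \iota L_w=rL_w=L_{\bar w},\qquad rK_w=K_{B^{-1}\bar w}.\tag{1}$$
The first identity holds because $A$ extends over the ball fixing the trivial string link. For the second, both reflections preserve the trivial string link and both circles, and they reverse the direction of each twist. The third follows from $r(\sigma L)=\sigma\cdot\sigma^{-2}\,rL$.

Define
$$w_0=ABA^{-1}B^{-1},\qquad w_{j+1}=w_j\bar w_j .$$
This is the Thue–Morse recursion, familiar from Mal'cev's identities for nilpotent groups. We show that $S(L_{w_j})$ has the required properties.

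### The longitudes

We claim that $c_j=w_j^{-1}\bar w_j$ lies in $G^{(2j+3)}$. For $j=0$ this follows from bilinearity of the commutator modulo $G^{(3)}$. Since $\bar w_{j+1}=\bar w_jw_j$, we have
$$c_{j+1}=c_j^{-1}w_j^{-1}c_jw_j .$$
As $w_j\in G^{(2)}$, the claim follows by induction.

Put $m=2j+3$ and $w=w_j$. Let $\Pi$ be the fundamental group of the four-punctured boundary sphere. The group $G$ acts trivially on $H_1(\Pi)$, so $G^{(m)}$ acts trivially on $\Pi/\Pi^{(m+1)}$ [A].

For any $L$, the kernel of $\Pi\to\pi_L/\pi_L^{(m+1)}$ contains $\Pi^{(m+1)}$ and determines $\rho_m(L)$. For $L_w$, this kernel is the image under $w$ of the kernel for the trivial string link. Since $\bar w=wc_j$, the kernels for $L_w$ and $L_{\bar w}$ coincide. By (1) and (M2),
$$\rho_m(L_w)=\rho_m(L_{\bar w})=\rho_m(L_w)^{-1}.$$
The automorphisms of a free nilpotent group that are trivial on $H_1$ form a torsion-free group, because it has a finite filtration with free abelian quotients. Hence $\rho_m(L_w)=1$. By (M2), $\gamma^+\in\pi_1(S^3\setminus S(L_w))^{(2j+3)}$.

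### The invariant $v_3$

Extend $f_d(w)=v_d(K_w)$ linearly to $\mathbb QG$, for $d=2,3$. Each letter of $w$ inserts a fixed pure braid on the eight edges of the band ends, including the twists that restore zero framing. This braid can be undone by crossing changes. So $f_d$ vanishes on the $(d+1)$-st power of the augmentation ideal, as in [S].

Substitute $A=e^a$ and $B=e^b$. Then $f_d$ becomes a linear functional on noncommutative polynomials in $a,b$, zero above degree $d$. The bar acts by $a\mapsto-a$, $b\mapsto-b$.

Modulo degree four, $w_0=1+[a,b]+c$ and $\bar w_0=1+[a,b]-c$, with $c$ homogeneous of degree three. Hence $w_j=1+2^j[a,b]$ for $j\ge1$. By (1), $f_3$ kills every monomial ending in $a$, and $f_3(1)=0$. Therefore
$$v_3(K_{w_j})=2^jf_3(ab).\tag{2}$$

Mirror image changes the sign of $v_3$, so (1) gives $f_3(e^{-b}\bar x)=-f_3(x)$ for all $x$. Taking $x=ab$ yields
$$2f_3(ab)=f_3(bab).\tag{3}$$

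The right side is a top-degree value, so it is given by a weight system. Up to sign, the $h^d$ coefficient of $V_K(e^h)$ has the $\mathfrak{sl}_2$ weight system of the standard representation $V$, with the trace form [BN]. We may use its framed version, since each $K_w$ has surface framing zero. A band carries the representation $V\otimes V^*$.

Up to sign, $b$ inserts a chord between the two bands. Likewise, $a$ inserts a chord joining the two ends of one band, minus an isolated chord on that band (the framing correction). So the diagram of $bab$ is obtained from that of $b^2$ by replacing one endpoint $X\in\mathfrak{sl}_2$ of the inner chord by
$$\pm\Big(\sum_i e_iXe^i-\sum_i e_ie^iX\Big)=\mp\tfrac12\sum_i[e_i,[e^i,X]]=\mp2X .$$
Here $e_i,e^i$ are dual bases, and the identity holds in $U(\mathfrak{sl}_2)$. Comparing the Jones coefficients gives
$$6f_3(bab)=\pm2\cdot3f_2(b^2).$$

Finally, $S(L_{B^s})$ has a Seifert matrix with zero diagonal and off-diagonal entries $s$ and $s+1$, up to a common sign. In genus one, $v_2$ is the determinant of the Seifert matrix. Thus $f_2(e^{sb})=-s(s+1)$, and $f_2(b^2)=-2$. It follows that $f_3(bab)=\pm2$. Equations (2) and (3) now give $v_3(K_{w_j})=\pm2^j$. ∎

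## 4. Vanishing: proof of Theorem B(1)

Let $\mathcal A_k$ be the space of Jacobi diagrams on $k$ strands. Let $\mathcal J\subset\mathcal A_k$ be the ideal spanned by diagrams whose uni-trivalent graph contains a cycle. We use the framed Kontsevich integral of parenthesized tangles, defined with a rational even Drinfeld associator, and the following facts.

* **(Z1)** $Z$ respects composition and juxtaposition, and takes group-like values. It commutes with doubling or reversing a strand of a string link [LM].
* **(Z2)** Symmetrization $\chi$ is a coalgebra isomorphism from open diagrams with legs coloured $1,\dots,k$ to $\mathcal A_k$. A group-like series of open diagrams is the exponential, under disjoint union, of a series of connected diagrams [BN, BGRT].
* **(Z3)** $L\sim_n1$ if and only if $Z(L)\equiv1$ modulo $\mathcal J$ and terms of degree greater than $n$ (Habegger–Masbaum [HM, Theorem 6.1]).
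* **(Z4)** Let $\mathfrak t_k$ be the rational Lie algebra generated by horizontal chords on $k$ strands. For $\xi\in\mathfrak t_k$ and any $N$, there are a pure braid $x$ and an integer $q>0$ with $Z(x)=\exp(q\xi)$ through degree $N$. This holds because $Z$ identifies the Malcev completion of the pure braid group with $\exp\widehat{\mathfrak t}_k$ [K].

The map $\chi$ carries the span of open diagrams containing a cycle onto $\mathcal J$. Indeed, reordering legs by STU only creates terms in which legs are joined, and this destroys no cycle.

**Proposition 4.1.** *Fix a pattern. If $L\sim_{2\ell-1}L'$, then $z_\ell(K(L))\equiv z_\ell(K(L'))$ modulo $\mathcal N$.*

*Proof.* Write $\chi^{-1}Z(L)=\exp\Lambda(L)$, where $\Lambda(L)$ is a series of connected diagrams. Apply (Z3) to $L\cdot\iota L'$ and $L'\cdot\iota L'$. This shows that $\Lambda(L)$ and $\Lambda(L')$ have the same tree terms through degree $2\ell-1$. These are the trees with at most $2\ell-2$ trivalent vertices.

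Fix an integer $m\ge1$. By (Z1),
$$Z(K(L))^m=\Psi\big(Z(L)^{\otimes m}\big)$$
for a linear map $\Psi$ independent of $L$. This map doubles each strand, reverses one copy, inserts fixed group-like elements, and joins all the strands into one line.

We express $\Psi$ by gluing, in the manner of [BGRT]. For each strand $i$, take an edge with one end on that strand and a free end coloured $\partial_i$. Let $E$ be the product of the exponentials of these edges. Then $\chi(X)=\langle E,X\rangle$, where the bracket sums over all ways of matching the $\partial_i$-legs with the $i$-legs, for all $i$.

The maps $\Psi$ and $\chi^{-1}$ act only at the strands. They therefore extend to diagrams with free legs, commute with gluing those legs, and preserve group-like elements. So $\chi^{-1}\Psi(E)=\exp R$, where $R$ is a series of connected diagrams with colours $\partial_i$ and $h$, the colour of the knot. We obtain
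$$\chi^{-1}\big(Z(K(L))^m\big)=\big\langle\exp R,\ (\exp\Lambda(L))^{\otimes m}\big\rangle .\tag{4}$$

Every diagram in $R$ has an $h$-leg, since every component in $\Psi(E)$ meets the line. There is no strut from $h$ to $\partial_i$ in $R$, because the two oppositely oriented copies of strand $i$ contribute with opposite signs. Hence every $\partial_i$-leg in $R$ is attached to a trivalent vertex. It follows that *in the glued diagrams of (4), no trivalent vertex coming from $\Lambda(L)$ is adjacent to a leg.*

Consider a nonzero connected glued diagram of loop degree $\ell$ with $u$ legs. It has $u+2\ell-2$ trivalent vertices. By AS, none is adjacent to two legs, so exactly $2\ell-2$ are adjacent to no leg. Each piece taken from $\Lambda(L)$ therefore has at most $2\ell-2$ trivalent vertices. If one of these pieces contains a cycle, that cycle is bare, and the glued diagram lies in $\mathcal N$.

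Modulo $\mathcal N$, the connected $\ell$-loop part of (4) thus depends only on the trees in $\Lambda(L)$ with at most $2\ell-2$ trivalent vertices. It is the same for $L$ and $L'$. In each degree this part is a polynomial in $m$. Since $Z^m=\exp(m\log Z)$, its linear coefficient is $z_\ell(K(L))$. ∎

Now let $S$ be weakly $n$-hyperbolic, and let $2\ell-1\le n$. Choose a pattern with $\gamma_1^{\epsilon_1}\in\pi_1(S^3\setminus S)^{(n+1)}$. Lemma 2.1 and Proposition 4.1 give
$$z_\ell(\partial S)\equiv z_\ell(\partial S_2)\pmod{\mathcal N}.$$
The surface $S_2$ is weakly $n$-hyperbolic of smaller genus. By induction, $z_\ell(\partial S)\in\mathcal N$. This proves Theorem B(1). ∎

## 5. Realization: proof of Theorem B(2)

**Lemma 5.1.** *Let $P\in\mathcal A_k$ be a connected diagram that equals a linear combination of trees, each with at most two legs on any strand. Suppose that $P$ contains a cycle or has degree greater than $n$. For every $d$ there are an integer $q>0$ and rational string links $M_s\sim_n1$, $s\in\mathbb Z$, with the following property. Through degree $d$, $Z(M_s)$ is a polynomial in $s$, with constant term $1$ and linear coefficient $qP+(\text{higher degree})$.*

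*Proof.* Regard the $k$ strands as adjacent caps $\cap^k$, with $2k$ vertical ends. In each tree, slide the legs on each cap to different ends. A tree with its legs on distinct vertical strands lies in $\mathfrak t_{2k}$: by IHX it is a combination of combs, and by STU a comb is an iterated commutator of chords. So $P=\cap^k\circ\xi$ for a homogeneous $\xi\in\mathfrak t_{2k}$.

Take $x$ and $q$ from (Z4), with $N=\max(n,d)$. Form the tangle $\cap^k\circ x^s$. Turn it into a string link $M_s$ by leading one end of each arc around to the top, in a fixed way for which $M_0$ is trivial. Each $M_s$ is rational. Through degree $N$,
$$Z(M_s)=\Theta\big(\exp(sq\xi)\big),$$
where $\Theta$ composes with $Z(\cap^k)$ and with the integral of the fixed bending tangle. We have $\Theta(1)=1$ and $\Theta(\xi)=P+(\text{higher degree})$.

If $\deg P>n$, then $Z(M_s)=1$ through degree $n$. Suppose instead that $P$ contains a cycle. With the two ends of each cap parenthesized together, $Z(\cap^k)$ is $\cap^k$ with a fixed series inserted locally in each arc. Since $\cap^k\circ\xi^i=P\circ\xi^{i-1}$, we get $\Theta(\xi^i)\in\mathcal J$ for all $i\ge1$. In both cases (Z3) gives $M_s\sim_n1$. ∎

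By AS, every nonzero connected diagram of loop degree $\ell\ge2$ is a *hairy graph*. This means a trivalent graph $\Gamma$ with $2\ell-2$ vertices, with legs, called *hairs*, attached along its edges. Attaching the hairs to a line in some order gives an *ordered hairy graph* $H\in\mathcal A_1$. Call $H$ *admissible* if it has a bare cycle or if $2\ell-2\ge n$.

Let $U_d$ be the span of the truncations $(\log Z(K))_{\le d}$ of $n$-hyperbolic knots. By part (1), it lies in $\chi(W_n)_{\le d}$. It also projects onto $U_{d-1}$. Since $\chi$ averages over orders, the following claim proves part (2) by induction on $d$.

**Claim.** *Every admissible ordered hairy graph $H$ of degree $d$ lies in $U_d$.*

We use induction on $\ell$.

**Step 1: moving the hairs.** By IHX, a hair can be pushed through an adjacent vertex of $\Gamma$. This gives two terms, with the hair on the other two half-edges.

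If $H$ has a bare cycle, extend that cycle to a connected spanning subgraph by attaching trees. Otherwise choose a rooted spanning tree. Push all hairs off this subgraph, away from the cycle or root. We may thus assume that the hairless edges form a connected spanning subgraph $\Gamma_0$. Admissibility is preserved.

Choose an edge $e$ that has hairs. If $e$ is a loop, apply IHX to the third edge at its vertex, which lies in $\Gamma_0$. In both resulting terms, $e$ has distinct ends, and $\Gamma_0$ is still connected and spanning with the same Betti number. So assume that $e$ has distinct ends $v,w$.

**Step 2: the inductive case.** Suppose that some cycle of $\Gamma_0$ avoids $v$ and $w$. Push all but one of the hairs of $e$ through $v$, and apply STU to the remaining hair. This removes $e$ and leaves hairs at $v$ and $w$. The resulting ordered hairy graphs are connected, have loop degree $\ell-1$, and retain the bare cycle. They lie in $U_d$ by induction. This case cannot occur when $\ell=2$.

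From now on, every cycle of $\Gamma_0$ passes through $v$ or $w$.

**Step 3: cutting at the hairs.** Number the hairs $1,\dots,g$, consecutively along each oriented hairy edge. Delete hair $i$ and its trivalent vertex. Colour the incoming loose end $\gamma_i$ and the outgoing one $\beta_i$. The graph falls into the following pieces:

* a connected diagram $P_0$, consisting of $\Gamma_0$ with legs attached;
* a strut $P_i$ from $\beta_i$ to $\gamma_{i+1}$, for each hair $i$ that is not last on its edge.

Each of the $2g$ colours occurs exactly once, so the pieces can be regarded as diagrams on $2g$ strands.

The diagram $P_0$ satisfies the hypotheses of Lemma 5.1. If it is a tree, its degree is $2\ell-1>n$ by admissibility. Otherwise, apply STU to its leg at $v$ if $v$ lies on a cycle. Then do the same at $w$ if $w$ still lies on a cycle. The result is a combination of trees with at most two legs on each strand.

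**Step 4: the knots.** Take $M_s$ from Lemma 5.1 for $P_0$. For each strut $P_i$, let $\tau_i$ be the zero-framed full twist of the adjacent strands $\beta_i,\gamma_{i+1}$. Put
$$L(\mathbf s)=\Big(\prod_i\tau_i^{s_i}\Big)M_{s_0},$$
with one integer variable for each piece. Choose a pattern in which the handles occur along the long knot in the order of the hairs of $H$.

The string link $L(\mathbf s)$ is rational, and $L(\mathbf s)\sim_n\prod\tau_i^{s_i}$. In the latter, deleting the handles $1,\dots,i-1$ leaves the strand $\gamma_i$ with trivial longitude. So $K(L(\mathbf s))$ is $n$-hyperbolic.

**Step 5: extracting a coefficient.** Through degree $d$, $Z(K(L(\mathbf s)))$ is a polynomial in $\mathbf s$ with constant term $1$. For a nonempty set $T$ of pieces, let $C_T$ be the coefficient of the product of their variables. It has no terms below degree $\deg T$. Its part of that degree is a nonzero multiple of $\Psi_0(\bigsqcup T)$, where $\Psi_0$ doubles the strands antiparallel and joins them into a line.

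The knot traverses each handle as a commutator of its two bands. If exactly one band of a handle carries a leg, the two lifts of that leg are adjacent and cancel. If the two bands carry legs $X$ and $Y$, the four lifts sum to
$$\pm(XY-XY-YX+XY)=\pm[X,Y].$$
By STU, this restores the deleted hair.

For the set of all pieces we therefore get $\pm qH$. Since $H$ is connected, every proper nonempty $T$ leaves some handle with exactly one leg. For such $T$, the series $C_T$ starts above degree $\deg T$.

The coefficient of the product of all the variables in $\log Z$ is $C_{\rm all}$ plus a combination of products $C_{T_1}\cdots C_{T_r}$ over nontrivial partitions. These products start above degree $d$. So this coefficient, truncated at degree $d$, is $\pm qH$. A polynomial whose values at integer points lie in $U_d$ has its coefficients in $U_d$. Hence $H\in U_d$, which proves the claim and part (2). ∎

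For the last assertion of Theorem B, note that $n$-hyperbolic knots are closed under connected sum. Their vectors $z_{\le d}$ therefore include all nonnegative integer combinations of some basis of $(W_n)_{\le d}$. A polynomial vanishing on these vanishes on $(W_n)_{\le d}$. The converse is part (1). ∎

## 6. Proof of Theorem C

Fix a trivalent graph $\Gamma$ of loop degree $\ell$. Associate to a hair the class of its oriented edge in $H^1(\Gamma;\mathbb Q)$. Pushing a hair through a vertex is the coboundary relation. So the hairy graphs on $\Gamma$ with $u$ hairs span the image of a linear map
$$\operatorname{Sym}^uH^1(\Gamma;\mathbb Q)\to\mathcal P_{\ell,u}.$$
This is the usual description underlying the loop expansion; see [GR].

**Lemma 6.1.** *If $\ell\ge2$ and $u<\ell(\ell+1)/2$, then $\mathcal P_{\ell,u}\subset\mathcal N$.*

*Proof.* We first reduce to bridgeless graphs. A hair on a bridge gives zero, since the class of a bridge is zero. If $\Gamma$ has bridges, choose one with an endpoint on a cycle and apply IHX to it. In both new graphs that edge lies on a cycle, and no new bridge appears. So we may assume that $\Gamma$ is bridgeless. Being trivalent, it is then 2-connected.

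Such a graph has at least $\ell(\ell+1)/2$ cycles. To see this, build it from a circle by adding ears with distinct endpoints, through 2-connected graphs. Suppose an ear is attached at $v,w$ to a graph of Betti number $i-1$. By Menger's theorem, each cycle of that graph is the difference of two embedded paths from $v$ to $w$. These paths therefore span an affine space of dimension $i-1$, so there are at least $i$ of them. The ear creates at least $i$ new cycles, and the total is at least $1+2+\dots+\ell$.

For a cycle $C$, the hyperplane $C^\perp\subset H^1(\Gamma;\mathbb Q)$ is spanned by the edges outside $C$. Hence $\operatorname{Sym}^u(C^\perp)$ maps into $\mathcal N$. A functional on $\mathcal P_{\ell,u}$ that kills $\mathcal N$ thus gives a polynomial of degree $u$ on $H^1(\Gamma;\mathbb Q)$ vanishing on every $C^\perp$. There are more than $u$ distinct such hyperplanes, so the polynomial is zero. ∎

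Suppose that $2\ell\ge n+2$ and $\mathcal P_{\ell,u}\not\subset\mathcal N$. By Lemma 6.1,
$$\ell+u-1\ \ge\ \frac{\ell(\ell+3)}2-1\ \ge\ \frac{n(n+10)}8+1 .$$
So $W_n=\mathcal N$ in degrees at most $n(n+10)/8$. By Theorem B, an invariant vanishing on $m$-hyperbolic knots vanishes on $W_m\supset\mathcal N$. If its order is at most $n(n+10)/8$, it therefore vanishes on $W_n$. This proves Theorem C(1).

**Lemma 6.2.** *If $\ell\ge2$ and $u\ge2^{\ell+1}-2$ is even, then $\mathcal P_{\ell,u}\not\subset\mathcal N$.*

*Proof.* We use the planar part of the $\mathfrak{gl}_N$ weight system [BN]. Given a diagram, consider all choices of cyclic orders at its trivalent vertices for which its thickening is planar. Give each choice the sign $(-1)^{\text{number of reversed vertices}}$. Number the $\ell+1$ faces by $0,\dots,\ell$ in all possible ways. For each numbering take the product, over the legs, of the variable $h_i$ of the face containing the leg. The signed sum respects AS and IHX, and defines a linear map
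$$p:\mathcal P_{\ell,u}\to\mathbb Q[h_0,\dots,h_\ell].$$
After summing over its two possible sides, a hair on an edge between faces $i$ and $j$ contributes a factor $\pm(h_i-h_j)$.

For a nonempty proper subset $I\subset\{0,\dots,\ell\}$, put $\partial_I=\sum_{i\in I}\partial/\partial h_i$. Let $\mathcal D=\prod_I\partial_I$, an operator of even order $r=2^{\ell+1}-2$.

Suppose a diagram has a bare cycle. In a numbered planar embedding of its underlying trivalent graph, let $I$ be the set of faces on one side of the cycle. Every hair has both adjacent faces in $I$ or both outside $I$. So $\partial_I$ kills the corresponding term. Hence $\mathcal D\circ p$ vanishes on $\mathcal N\cap\mathcal P_{\ell,u}$.

Take $\Gamma$ to be the theta graph if $\ell=2$, the tetrahedron if $\ell=3$, and the prism over an $(\ell-1)$-gon if $\ell\ge4$. It has exactly two planar systems of cyclic orders, which are mirror images. For $\ell\ge3$ this is Whitney's theorem on 3-connected graphs. The two contribute equally, because $u$ and the number of vertices are even.

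The dual graph is connected, so the edge factors span all linear forms $\sum c_ih_i$ with $\sum c_i=0$. The image of $p$ therefore contains
$$\phi=\sum_{\sigma\in\mathfrak S_{\ell+1}}\Big(\sum_ic_ih_{\sigma(i)}\Big)^u,\qquad (c_0,\dots,c_\ell)=(-\ell,1,\dots,1).$$
We have
$$\mathcal D\phi=\frac{u!}{(u-r)!}\ \prod_I\Big(\sum_{i\in I}c_i\Big)\ \sum_\sigma\Big(\sum_ic_ih_{\sigma(i)}\Big)^{u-r}.$$
No nonempty proper subset of the $c_i$ sums to zero, and $u-r$ is even. So $\mathcal D\phi\neq0$. ∎

Choose a nonzero functional $\omega$ on $\mathcal P_{\ell,u}$ that kills $\mathcal N\cap\mathcal P_{\ell,u}$, and extend it by zero to the other bidegrees. It vanishes on $W_{2\ell-1}$ but not on $W_{2\ell-2}$. By Theorem B, the additive invariant $\omega\circ z$ has the properties stated in Theorem C(2). ∎
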